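\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Conjugacy classes that generate pairwise]{Conjugacy classes that pairwise generate the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number $\kappa(G)$ of conjugacy classes of a finite group $G$ any two of which invariably generate $G$. We prove that $\kappa(S_n)$ and $\kappa(A_n)$ grow linearly with $n$, and we find the best upper and lower constants for each parity of $n$. In particular, $\kappa(S_n)\sim n/8$ for even $n$. We deduce that, among finite simple groups, $\kappa(G)$ is not asymptotic to the normal covering number.
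\end{abstract}

\maketitle

\section{Introduction}

Two conjugacy classes $C$ and $D$ of a finite group $G$ \emph{invariably generate} $G$ if $\langle x,y\rangle=G$ whenever $x\in C$ and $y\in D$. Following Britnell and Mar\'oti \cite{BM}, write $\kappa(G)$ for the largest size of a set of classes in which any two distinct members invariably generate $G$. This is the clique number of the invariably generating graph of $G$.

Our main result bounds $\kappa(G)$ for symmetric and alternating groups. Here $\varphi$ is Euler's function and $d$ is the divisor function.

\begin{theorem}\label{t:main}
Let $G$ be $S_n$ or $A_n$, and let $\alpha$ and $\beta$ be given by Table~\ref{tab}. Then
\[
\alpha n-o(n)\leq \kappa(G)\leq \alpha n+\beta\varphi(n)+d(n)+O(1).
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline\noalign{\smallskip}
$G$ & $n$ & $\alpha$ & $\beta$ & $\alpha^+$\\
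\noalign{\smallskip}\hline\noalign{\smallskip}
$S_n$ & even & $1/8$ & $0$ & $1/8$\\
$S_n$ & odd & $1/10$ & $2/5$ & $1/2$\\
$A_n$ & even & $1/12$ & $1/3$ & $1/4$\\
$A_n$ & odd & $1/6$ & $1/12$ & $1/4$\\
\noalign{\smallskip}\hline\noalign{\medskip}
\end{tabular}
\caption{The constants in Theorem~\ref{t:main} and Corollary~\ref{c:limits}.}\label{tab}
\end{table}

Since $d(n)=n^{o(1)}$, the first row says that $\kappa(S_n)\sim n/8$ for even $n$. In the other rows, each of the two bounds is asymptotically attained along a suitable sequence of degrees.

\begin{corollary}\label{c:limits}
In each row of Table~\ref{tab}, we have $\liminf \kappa(G)/n=\alpha$ and $\limsup\kappa(G)/n=\alpha^+$.
\end{corollary}

The \emph{normal covering number} $\gamma(G)$ of a non-cyclic group is the least number of proper subgroups whose conjugates cover $G$. Clearly $\kappa(G)\leq\gamma(G)$. The set stabilizers, together with at most two cyclic subgroups, show that $\gamma(G)\leq n/2+2$ for $G=S_n$ or $A_n$. So Theorem~\ref{t:main} implies that $\kappa$ and $\gamma$ have the same order of magnitude for these groups. However, they are not asymptotically equal, even if we restrict to simple groups.

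\begin{corollary}\label{c:ratio}
As $p\to\infty$ through the primes, $\kappa(A_p)/\gamma(A_p)\to 3/4$.
\end{corollary}

This answers, negatively, the invariable version of a question of Blackburn; see Subsection~\ref{ss:context}.

\subsection{Methods of proof}
A \emph{partial sum} of a partition $\lambda$ of $n$ is the sum of some of its parts. Let $\Sigma(\lambda)$ be the set of partial sums lying in $[1,n/2]$. These are the sizes, in that range, of the sets fixed by a permutation of cycle type $\lambda$. Call $\lambda$ \emph{forcing} if every transitive subgroup of $S_n$ with an element of type $\lambda$ contains $A_n$. As $A_n$ is transitive on subsets of any given size, the following is immediate.

\begin{lemma}\label{l:basic}
Let $G$ be $S_n$ or $A_n$, with $n\geq5$, and let $C$ and $D$ be classes of $G$ with cycle types $\lambda$ and $\mu$.
\begin{itemize}
\item[(a)] If $C$ and $D$ invariably generate $G$, then $\Sigma(\lambda)\cap\Sigma(\mu)=\varnothing$.
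\item[(b)] If $\Sigma(\lambda)\cap\Sigma(\mu)=\varnothing$ and $\lambda$ is forcing, then $\langle x,y\rangle\geq A_n$ for all $x\in C$ and $y\in D$.
\end{itemize}
\end{lemma}

Thus there is an additive problem about partitions to solve, and there are transitive subgroups to exclude. The same division is used, for instance, in \cite{BPS} for normal coverings and by Garzoni and Gill \cite{GG} for minimal invariable generating sets.

\medskip
\noindent{\bf The lower bound.} Here the additive problem is to pack sets $\Sigma(\lambda)$ into $[1,n/2]$.

\begin{proposition}\label{p:lower}
In each of the following cases, there are at least $\alpha n-o(n)$ forcing partitions $\lambda$ of $n$ with $k$ parts whose sets $\Sigma(\lambda)$ are pairwise disjoint:
\begin{enumerate}
\item $n$ odd, $k=3$, $\alpha=1/6$;
\item $n$ even, $k=3$, $\alpha=1/8$;
\item $n$ even, $k=4$, $\alpha=1/12$;
\item $n$ odd, $k=4$, $\alpha=1/10$.
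\end{enumerate}
\end{proposition}

We use partitions of the shapes $(a,b,c)$ and $(a,a,b,c)$. We first construct a fractional packing, as a product of weights attached to the primes dividing $n$. We then round it with Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. For the shape $(a,a,b,c)$ the sums $a$ and $2a$ always occur together, so a preliminary random step is needed before that theorem applies. Transitive subgroups are excluded by a theorem of Liebeck and Saxl \cite{LS}, which depends on the classification of finite simple groups.

\medskip
\noindent{\bf The upper bound.} Call a partition of $n$ \emph{imprimitive} if a permutation of that type preserves a decomposition of $\{1,\dots,n\}$ into blocks of a common size strictly between $1$ and $n$. By a \emph{unit} we mean an integer coprime to $n$.

\begin{proposition}\label{p:upper}
Let $\lambda$ be a partition of $n$ with $k\geq2$ parts, none equal to $1$, and suppose that $\lambda$ is not imprimitive.
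\begin{enumerate}
\item If $n$ and $k$ are odd, then $\Sigma(\lambda)$ contains two units or $|\Sigma(\lambda)|\geq3$.
\item If $n$ is even and $k$ is odd, then $\Sigma(\lambda)$ contains two odd numbers.
\item If $n$ and $k$ are even, then $\Sigma(\lambda)$ contains a unit or three odd numbers.
\item If $n$ is odd and $k$ is even, then $\Sigma(\lambda)$ contains a unit or $|\Sigma(\lambda)|\geq5$.
\end{enumerate}
\end{proposition}

In the last three rows of Table~\ref{tab}, our two bounds agree asymptotically only when $\varphi(n)=o(n)$. We do not obtain a formula valid for every sequence of degrees.

\begin{question}
In these three rows, how does $\kappa(G)/n$ depend on the prime divisors of $n$, up to $o(1)$?
\end{question}

\subsection{Context}\label{ss:context}
Guralnick and Malle \cite{GM}, and Kantor, Lubotzky and Shalev \cite{KLS}, proved that $\kappa(G)\geq2$ for every non-abelian finite simple group $G$. Britnell and Mar\'oti \cite{BM} used $\kappa$ in their work on normal coverings of linear groups. The invariably generating graphs of $S_n$ and $A_n$ were studied by Garzoni \cite{Gar}, who considered isolated vertices and diameter.

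Much more is known about $\gamma$ than about $\kappa$ for these groups. Bubboloni, Praeger and Spiga \cite{BPS} showed that $\gamma(S_n)$ and $\gamma(A_n)$ grow linearly. Eberhard and Mellon \cite{EM} used additive combinatorics to determine several of the limits for $\gamma$ that correspond to those in Corollary~\ref{c:limits}. Lower bounds for $\gamma$ do not give lower bounds for $\kappa$, however. The best earlier lower bound for $\kappa$ that we know is implicit in the work of Bubboloni and Praeger \cite{BP}, and comes from partitions with two coprime parts. It is roughly $\varphi(n)/2$, which is not linear in $n$, and it applies only to $S_n$ with $n$ odd and to $A_n$ with $n$ even.

If conjugacy is ignored, then $\kappa(G)$ and $\gamma(G)$ are replaced by the largest size of a pairwise generating subset and the least size of a cover by proper subgroups. Blackburn \cite{Bla} proved that these two numbers coincide for $S_n$ when $n$ is large and odd. He asked whether their ratio tends to $1$ along the non-abelian finite simple groups. Corollary~\ref{c:ratio} settles the corresponding question for $\kappa$ and $\gamma$, although we do not know that this version has been posed in print.

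\subsection{Structure of the paper and notation}
Section~\ref{s:lower} establishes Proposition~\ref{p:lower} and the lower bound. Section~\ref{s:upper} establishes Proposition~\ref{p:upper} and the upper bound, and ends with the two corollaries.

We put $V=\{1,\dots,\lfloor n/2\rfloor\}$, and $\|s\|$ is the distance from the integer $s$ to the nearest multiple of $n$. All logarithms are to base $2$. We use the standard estimates $d(n)=n^{o(1)}$ and $n/\varphi(n)=O(\log\log n)$.

\section{The lower bound}\label{s:lower}

Fix $e\in\{1,2\}$ and let
\[
T=\{(a,b)\in\Z^2: a,b\geq1,\ ea+b<n\}.
\]
For $(a,b)\in T$ we always write $c=n-ea-b$. Let $\lambda(a,b)$ be the partition $(a,b,c)$ if $e=1$, and $(a,a,b,c)$ if $e=2$. Either a collection of parts or its complement omits $c$. Therefore the set $\Sigma(a,b):=\Sigma(\lambda(a,b))$ consists of the numbers $\|L(a,b)\|$, where $L$ runs over the \emph{forms}
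\begin{equation}\label{e:forms}
a,\ b,\ a+b\quad(e=1),\qquad\qquad a,\ 2a,\ b,\ a+b,\ 2a+b\quad(e=2).
\end{equation}
On $T$, every form takes values strictly between $0$ and $n$.

\subsection{Transitive subgroups}
Call $(a,b)\in T$ \emph{typical} if the following hold.
\begin{itemize}
\item[(T1)] Each of $a,b,c$ exceeds $n^{2/3}$.
\item[(T2)] Any two of $a,b,c$ have greatest common divisor at most $n^{1/3}$, and $\gcd(s,n)\leq n^{1/3}$ for all $s\in\Sigma(a,b)$.
\item[(T3)] Each of $a,b,c$ has a prime divisor exceeding $\log n$ which divides neither of the other two.
\end{itemize}

\begin{lemma}\label{l:typical}
All but $O(n^2/\log n)$ elements of $T$ are typical.
\end{lemma}

\begin{proof}
Any two of $a,b,c$ determine the third, and a form takes each value at most $n$ times. So (T1) fails for $O(n^{5/3})$ pairs. For $y\geq1$, the number of pairs for which two of $a,b,c$ have a common divisor exceeding $y$ is at most $3\sum_{m>y}(n/m)^2=O(n^2/y)$. At most $d(n)n^{2/3}$ integers $s\in[1,n]$ have $\gcd(s,n)>n^{1/3}$. Hence (T2) fails for at most $n^{5/3+o(1)}$ pairs.

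An integer in $[1,n]$ with no prime divisor exceeding $\log n$ is a square times a product of distinct primes at most $\log n$. There are $o(\log n)$ such primes, and so at most $n^{1/2+o(1)}$ such integers. Taking $y=\log n$ above, we see that (T3) fails for $O(n^2/\log n)$ pairs.
\end{proof}

We use the following result of Liebeck and Saxl \cite[Theorem 2]{LS}. Suppose that a primitive group $H$ of degree $n$ has a non-identity element moving fewer than $n/3$ points. Then $n=\binom mj^r$ for some $r\geq1$ and $1\leq j\leq m/2$, and $(A_m)^r\leq H\leq S_m\wr S_r$, in the product action on $r$-tuples of $j$-subsets of $\{1,\dots,m\}$.

\begin{lemma}\label{l:forcing}
If $(a,b)$ is typical and $\gcd(ea,b,c)=1$, then $\lambda(a,b)$ is forcing.
\end{lemma}

\begin{proof}
Let $H$ be transitive and let $g\in H$ have type $\lambda(a,b)$. By (T3), the numbers $a,b,c$ are distinct. Let $\Omega_1,\Omega_2,\Omega_3$ be the unions of the cycles of length $a$, $b$, $c$, respectively. Their sizes are $ea$, $b$, $c$.

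Suppose that $H$ has blocks of size $f$, with $1<f<n$. An orbit of $\langle g\rangle$ on blocks, of length $\ell$ say, covers a union of cycles of $g$. These cycles have lengths divisible by $\ell$, and their total length is $s=\ell f$. If $s=n$, then $\ell>1$ divides $a,b,c$, which is impossible. So $s<n$, and (T2) gives $f\leq\gcd(s,n)\leq n^{1/3}$. By (T1) we get $\ell>n^{1/3}$, so by (T2) the cycles in question all have the same length. It follows that each $\Omega_i$ is a union of blocks. Then $f$ divides $ea$, $b$ and $c$, a contradiction. Thus $H$ is primitive.

By (T3), there is a power $h_i$ of $g$ of prime order $p_i>\log n$ whose support is exactly $\Omega_i$. Since $b\neq c$, one of these supports has size less than $n/3$. So $H$ is as in the theorem of Liebeck and Saxl. Since $n\geq2^{jr}$, each $p_i$ exceeds both $j$ and $r$. In particular $h_i\in(S_m)^r$.

Let $Y_i\neq\varnothing$ be the support of $h_i$ in the natural action of $(S_m)^r$ on an array with $r$ rows of length $m$. A point of the product action is a subset of the array with $j$ elements in each row. As $p_i>j$, it is moved by $h_i$ if and only if it meets $Y_i$. The $\Omega_i$ are disjoint, so no such subset meets two of the $Y_i$. This forces $j=1$, and it forces $Y_1,Y_2,Y_3$ to lie in a single row. Hence $|\Omega_i|=|Y_i|m^{r-1}$ for each $i$. As $\gcd(ea,b,c)=1$, we conclude that $r=1$ and $H\geq A_n$.
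\end{proof}

\subsection{From weights to partitions}
Given non-negative weights on the edges of a hypergraph, the \emph{load} of a vertex is the total weight of the edges containing it. Kahn \cite{Kahn} proved the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}\label{t:kahn}
For all $r\geq1$ and $\eps>0$ there is $\delta>0$ with the following property. Consider a weighted hypergraph whose edges are non-empty and have size at most $r$. Suppose that every load is at most $1$, and that the edges containing any two given vertices have total weight at most $\delta$. Then there is a set of pairwise disjoint edges whose size is at least $1-\eps$ times the total weight.
\end{theorem}

For $t\colon T\to[0,\infty)$, let $|t|$ be the sum of its values. We regard $t(a,b)$ as the weight of the edge $\Sigma(a,b)\subseteq V$.

\begin{lemma}\label{l:round}
Suppose that, for $n$ in some infinite set, we have functions $t\colon T\to[0,\infty)$ such that
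\begin{itemize}
\item[(i)] $\max t=O((\log\log n)/n)$;
\item[(ii)] $\gcd(ea,b,c)=1$ whenever $t(a,b)>0$;
\item[(iii)] the load of $v$ is at most $1+o(1)$, uniformly for $v\in V$.
\end{itemize}
Then there are at least $|t|-o(n)$ forcing partitions $\lambda(a,b)$ whose sets $\Sigma(a,b)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
By (iii), $|t|=O(n)$. Fix a small $\eps>0$; it is enough to find $|t|-O(\eps n)-o(n)$ partitions. Multiplying $t$ by $1-2\eps$, we may assume that every load is at most $1-\eps$. To \emph{discard} a pair is to change its weight to zero. We discard all pairs that are not typical. By (i) and Lemma~\ref{l:typical}, this reduces $|t|$ by $o(n)$. By Lemma~\ref{l:forcing}, every pair of positive weight now gives a forcing partition.

Except for $a$ and $2a$, any two of the forms \eqref{e:forms} are linearly independent. For two independent forms $L,L'$ and any $v,v'\in V$, we have
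\begin{equation}\label{e:codeg}
|\{(a,b)\in T:\|L(a,b)\|=v,\ \|L'(a,b)\|=v'\}|\leq4.
\end{equation}
If $e=1$, the lemma now follows from Theorem~\ref{t:kahn}. Assume that $e=2$.

\smallskip
\emph{Step 1: the doubling graph.} Let $D$ be the multigraph on $V$ with an edge $f_a=\{a,\|2a\|\}$ for each $1\leq a<n/2$. It has maximum degree at most $3$. Its cycles, including loops and double edges, are the periodic orbits of $a\mapsto\|2a\|$, so they are disjoint. A vertex $a$ on a cycle of length $\ell$ satisfies $(2^\ell\pm1)a\equiv0\pmod n$, and there are at most $2^{\ell+1}$ such $a$. Treating lengths below and above $\frac12\log n$ separately, we find that $D$ has $O(n/\log n)$ cycles.

Delete one edge from each cycle. A tree of maximum degree $3$ with more than $K\geq3$ vertices has an edge whose removal cuts off between $K/3$ and $K$ vertices. So, after $O(n/\log n)$ further deletions, we have a forest $F$ on $V$ whose components have at most $\log n$ vertices.

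Discard $(a,b)$ if $f_a$ was deleted. This costs $O(n/\log n)$, because loads are at most $1$. Next put
\[
R(a,b)=\{\|b\|,\|a+b\|,\|2a+b\|\},
\]
and discard $(a,b)$ unless $a,\|b\|,\|a+b\|,\|2a+b\|$ lie in four distinct components of $F$. By \eqref{e:codeg} this affects $O(n\log n)$ pairs, so it costs $o(n)$. Finally, let $x_a=\sum_bt(a,b)$. Whenever $x_a<\eps$, discard all the pairs $(a,b)$, so that $x_a$ becomes $0$. This costs at most $\eps n$.

For $v\in V$ put $\pi_v=1-\sum_{a:\,v\in f_a}x_a$. The bound on the loads gives
\begin{equation}\label{e:pi}
\pi_v\geq\eps+\sum_{(a,b):\,v\in R(a,b)}t(a,b).
\end{equation}

\emph{Step 2: a random matching.} The numbers $x_a$ form a fractional matching of the bipartite graph $F$, and hence a convex combination of matchings. So we may choose a random matching $M$ of $F$, independently on different components, which contains $f_a$ with probability $x_a$. Let $U$ be the set of vertices not covered by $M$. Then $v\in U$ with probability $\pi_v$.

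Define a hypergraph with vertex set $M\sqcup U$ as follows. For each $(a,b)$ with $t(a,b)>0$, $f_a\in M$ and $R(a,b)\subseteq U$, take the edge $\{f_a\}\cup R(a,b)$ and give it weight
\[
t'(a,b)=\frac{t(a,b)}{x_a\prod_{v\in R(a,b)}\pi_v}.
\]
Put $t'(a,b)=0$ for all other pairs. By independence, $t'(a,b)$ has mean $t(a,b)$. Moreover $t'\leq B$, where $B=\eps^{-4}\max t$.

Let $z$ be an edge or a vertex of $F$. Condition on an outcome of $M$ in the component of $z$ for which $z\in M\sqcup U$, and let $Z$ be the load of $z$ under $t'$. If $z=f_a$, then $Z$ has mean $1$. If $z\in U$, then $Z$ has mean at most $1$, by \eqref{e:pi}. Each summand of $Z$ depends on three other components. By \eqref{e:codeg}, it shares one of these with only $O(\log n)$ other summands. Thus $Z$ has variance $O(B\log n)=o(1)$, and so $\max(Z-1,0)$ has mean $o(1)$, uniformly in $z$.

\smallskip
\emph{Step 3: rounding.} By lowering weights we can make all loads at most $1$, losing no more than the sum of the excesses $\max(Z-1,0)$. So for some choice of $M$ we obtain weights with total at least $|t|-o(n)$ and with all loads at most $1$. By \eqref{e:codeg}, the edges through two given vertices have total weight $O(B)=o(1)$. Theorem~\ref{t:kahn} now gives $(1-\eps)|t|-o(n)$ disjoint edges. The members of $M$ are disjoint from each other and from $U$, so the corresponding sets $\Sigma(a,b)=f_a\cup R(a,b)$ are pairwise disjoint.
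\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}
We need weights that vanish when the parts have a common factor, but that still load $V$ evenly.

Let $p$ be a prime and let $\mathcal L$ be a set of $j\leq p$ lines through the origin of $\F_p^2$. The \emph{standard weight} for $\mathcal L$ is the function on $\F_p^2$ which equals $0$ at the origin, $p/(p-1)$ at the other points of the lines in $\mathcal L$, and
\[
\frac{p(p-j)}{(p-1)(p+1-j)}
\]
elsewhere. It is at most $p/(p-1)$. It has mean $1$ on each line of $\mathcal L$. It also has mean $1$ on every other translate of such a line, since the translate meets the remaining $j-1$ lines in one point each and has $p+1-j$ further points.

We sum products of such functions using the following lemma.

\begin{lemma}\label{l:sieve}
Let $q_1,\dots,q_s$ be pairwise coprime. Let $g_i\colon\Z\to[0,3]$ have period $q_i$ and mean $\mu_i$, and suppose that $g_i$ is constant outside at most six residue classes modulo $q_i$. Then the sum of $g_1\cdots g_s$ over $N$ consecutive integers differs from $N\mu_1\cdots\mu_s$ by at most $21^s$.
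\end{lemma}

\begin{proof}
Write $g_i$ as a linear combination of the constant function $1$ and at most six indicator functions of residue classes, with coefficients of absolute value at most $3$. Expand the product. By the Chinese remainder theorem, each term is a multiple of the indicator function of one residue class. The number of our integers in that class differs by at most $1$ from $N$ times its density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Take $e=k-2$. In each case we put $W(a,b)=\prod_{p\mid n}w_p(a,b)$, where the factors are as follows.
\begin{itemize}
\item We set $w_2=2$ if $b$ is odd, and $w_2=0$ otherwise.
\item If $e=1$ and $p\geq3$, then $w_p$ is the standard weight for the lines $a=0$, $b=0$, $a+b=0$.
\item If $e=2$ and $p\geq5$, then $w_p$ is the standard weight for the lines $a=0$, $b=0$, $a+b=0$, $2a+b=0$.
\item If $e=2$, then $w_3$ is specified in Cases 3 and 4 below. It takes values in $[0,3]$ and vanishes when $a\equiv b\equiv0\pmod 3$.
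\end{itemize}
Then $W\leq3n/\varphi(n)=O(\log\log n)$. A prime dividing $ea$, $b$ and $c$ also divides $n$, and it makes $W$ vanish. The function $t$ will be a constant multiple of $W/n$ on a convex part of $T$, and zero elsewhere. So conditions (i) and (ii) of Lemma~\ref{l:round} will hold, and it remains to compute the loads and $|t|$.

A \emph{section} is the set of points of our region at which a given form takes a given value. It is parametrized by an interval of values of $a$ or of $b$. By Lemma~\ref{l:sieve}, the sum of $W$ over a section with $N$ points is $\mu N+O(n^{o(1)})$, where $\mu$ is the product of the means of the $w_p$ along the corresponding line. (In Case 3, we treat $w_2w_3$ as a single factor of period $6$.) The load of $v\in V$ is at most the sum, over all forms $L$, of the weights of the sections $L=v$ and $L=n-v$. We omit errors of size $n^{o(1)}$ from the loads below.

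\smallskip
\noindent{\bf Case 1: $n$ odd, $e=1$.} We use all of $T$. For each form, the two sections have $n+O(1)$ points in total, and $\mu=1$. So every load under $W$ is at most $3n$. Summing over the sections $b=v$, we see that $|W|\sim n^2/2$. Taking $t=W/(3n)$ gives $|t|\sim n/6$.

\smallskip
\noindent{\bf Case 2: $n$ even, $e=1$.} The only change is that the form $b$ now has $\mu=2$ for odd $v$, and $\mu=0$ for even $v$. So every load is at most $4n$, and again $|W|\sim n^2/2$. Taking $t=W/(4n)$ gives $|t|\sim n/8$.

\smallskip
\noindent{\bf Case 3: $n$ even, $e=2$.} We use all of $T$. If $3\mid n$, we let $w_3$ be the standard weight for three lines. Two of them are $b=0$ and $2a+b=0$. The third is $a=0$ when the integer $a$ is odd, and $a+b=0$ when $a$ is even. Note that $w_3\leq3/2$. Note also that, on the support of $W$, the number $a+b$ is odd exactly when $a$ is even. We obtain the following table, in which the second column counts the points of the two sections up to $O(1)$.
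\[
\begin{array}{c|c|c|c}
\text{form}&\text{points}&\mu\text{ for odd }v&\mu\text{ for even }v\\ \hline
b&n/2&2&0\\
2a+b&n/2&2&0\\
a&n-2v&1&\leq3/2\\
a+b&2v&1&\leq3/2\\
2a&n\text{ if $v$ is even, else }0&-&\leq3/2
\end{array}
\]
For either parity of $v$, the load is at most $3n$. Summing over the sections $b=v$, we get $|W|\sim n^2/4$. Taking $t=W/(3n)$ gives $|t|\sim n/12$.

\smallskip
\noindent{\bf Case 4: $n$ odd, $e=2$.} If $3\mid n$, we define
\[
w_3(a,b)=\begin{cases}0&\text{if $3\mid a$ and $3\mid b$},\\ 3&\text{if $3\mid a$ and $3\nmid b$},\\ 1/2&\text{if $3\nmid a$}.\end{cases}
\]
For a given $v$, the forms $a$ and $2a$ have a common mean $\mu'$, and the other three forms have a common mean $\mu''$. If $3\nmid n$, then $(\mu',\mu'')=(1,1)$. If $3\mid n$, then $(\mu',\mu'')$ is $(2,1/3)$ or $(1/2,4/3)$, according as $3\mid v$ or not. In all cases
\begin{equation}\label{e:five}
2\mu'+3\mu''=5.
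\end{equation}

Since $\mu'$ and $\mu''$ may differ, we need a region on which each of the two groups of forms is evenly distributed. Let $\tau=(3-\sqrt3)/6$, so that $\tau(1-\tau)=1/6$ and $1/5<\tau<1/2$. Let $X$ be uniform on $(0,1/2)$. The variables
\[
Z_i=iX+\tau(1-2X)\qquad(i=0,1,2)
\]
are uniform on $(0,\tau)$, $(\tau,1/2)$ and $(\tau,1)$, respectively. Consider the sum of the densities of the three variables $\min(Z_i,1-Z_i)$. On $(0,\tau)$ it equals $1/\tau+1/(1-\tau)=6$. It is constant on $(\tau,1/2)$ and has integral $3$ over $(0,1/2)$, so it equals $6$ there too. Hence, if $i$ and the sign are chosen uniformly at random, then $\pm Z_i$ is uniform modulo $1$.

Fix a small $\eta>0$, and let $Y$ be uniform on $(-\eta,\eta)$ and independent of the previous choices. Then $\pm(Z_i+Y)$ is still uniform modulo $1$. The density $\rho_i$ of $Z_i+Y$ is continuous, so
\begin{equation}\label{e:six}
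\sum_{i=0}^2\bigl(\rho_i(u)+\rho_i(1-u)\bigr)\leq6\qquad(0<u<1/2).
\end{equation}
The point $(X,Z_0+Y)$ is uniform on the parallelogram
\[
P=\{(x,y):0<x<1/2,\ |y-\tau(1-2x)|<\eta\},
\]
which has area $\eta$. Therefore the values of $x$ with $(x,u-ix)\in P$ form an interval of length $\eta\rho_i(u)$.

Our region consists of the integer pairs $(a,b)$ with $(a/n,b/n)\in P$ and $1-2a/n>5\eta$. It is contained in $T$, since $1/5<\tau<4/5$. By \eqref{e:six}, the six sections belonging to $v$ and the forms $b$, $a+b$, $2a+b$ have at most $6\eta n+O(1)$ points in total. As $n$ is odd, each of the equations $\|a\|=v$ and $\|2a\|=v$ has exactly one solution with $0<a<n/2$. So each of the forms $a$ and $2a$ contributes at most $2\eta n+O(1)$ points. By \eqref{e:five}, the load of $v$ is at most
\[
4\eta n\mu'+6\eta n\mu''=10\eta n.
\]
The average of $\mu'$ over $v$ modulo $3$ is $1$. Summing over the sections $a=v$, we see that the sum of $W$ over the region is asymptotic to $(1-5\eta)\eta n^2$. Taking $t=W/(10\eta n)$ on the region gives $|t|\sim(1-5\eta)n/10$.

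\smallskip
Lemma~\ref{l:round} now applies in all four cases. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
A permutation with $k$ cycles has sign $(-1)^{n-k}$. So the partitions in Proposition~\ref{p:lower} are types of even permutations in cases (1) and (3), and of odd permutations in cases (2) and (4). Take $G=A_n$ in the former cases and $G=S_n$ in the latter, and choose one class of $G$ for each partition. By Lemma~\ref{l:basic}(b), any two of these classes invariably generate $G$.
\end{proof}

\section{The upper bound}\label{s:upper}

A partition of $n$ with at least two parts, none equal to $1$, is imprimitive in each of the following situations.
\begin{itemize}
\item[(I1)] The parts have a common divisor $f>1$. To see this, colour each cycle periodically with $f$ colours and take the colour classes as blocks.
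\item[(I2)] Every odd part has even multiplicity. Here we obtain blocks of size $2$ by pairing off odd cycles of equal length, and pairing opposite points of even cycles.
\item[(I3)] The parts can be divided into two or more groups with equal sums. Each group then gives an invariant block.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
By (I1), the parts of $\lambda$ have greatest common divisor $1$. If $k=2$, then both parts are units and we are done. So assume that $k\geq3$. Recall that $\|s\|\in\Sigma(\lambda)$ for every partial sum $s$ with $0<s<n$.

\smallskip
\noindent{\bf Odd degree.} We first show that $|\Sigma(\lambda)|\geq k-1$. Let $a$ be the smallest part and let $j$ be its multiplicity. Since $a>1$, some part $b$ is not a multiple of $a$. The $j$ copies of $a$ together with $b$ have $2(j+1)$ distinct partial sums, counting $0$. Add the other parts one at a time. If the current total is $s$ and we add $c>a$, then $s+c$ and $s+c-a$ are new partial sums. So $\lambda$ has at least $2k$ partial sums in $[0,n]$. The symmetry $s\mapsto n-s$ gives the claim. This settles (1) for $k\geq5$ and (4) for $k\geq6$.

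Let $k=3$. If the parts are distinct, they give three distinct elements of $\Sigma(\lambda)$, since no two of them sum to $n$. Otherwise $\lambda=(a,a,b)$ with $a\neq b$ and $\gcd(a,b)=1$. Then $a$ and $\|2a\|$ are distinct units. This proves (1).

Let $k=4$. If the parts are $a_1<a_2<a_3<a_4$, then
\[
a_1<a_2<a_3<a_1+a_3<\min(a_2+a_3,\ a_1+a_4)
\]
are five elements of $\Sigma(\lambda)$. Otherwise $\lambda=(a,a,b,c)$, and we may take $b<c$ because $n$ is odd. If $|\Sigma(\lambda)|\leq4$, then two of the numbers $a,2a,b,a+b,2a+b$ are equal or have sum $n=2a+b+c$. Going through the ten pairs leaves the possibilities
\[
b\in\{a,2a\},\qquad c\in\{a,2a\},\qquad c=a+b,\qquad b+c=a.
\]
The last is excluded by (I3). In the first two, $a$ divides all parts but one, so $a$ is a unit. In the third, $n=3a+2b$ and $\gcd(a,b)=1$. As $n$ is odd, $a$ is again a unit. This proves (4).

\smallskip
\noindent{\bf Even degree.} By (I2), some odd part has odd multiplicity. The total number of odd parts is even, so there are odd parts $a<b$. Since $k\geq3$, we have $a+b<n$. Thus $\|a\|$ and $\|b\|$ are distinct odd numbers, which proves (2).

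For (3), assume that $k\geq4$ and that $\Sigma(\lambda)$ has no other odd element. Then every odd partial sum lies in
\[
O=\{a,\ b,\ n-b,\ n-a\}.
\]
Remove one copy each of $a$ and $b$ from $\lambda$. Let $s=n-a-b$, and let $c$ be any remaining part, so that $0<c<s$.

If $c$ is even, then $b+c\in O$ and $b<b+c<n-a$, so $b+c=n-b$. Also $a+c\in O$ and $a<a+c<n-b$, so $a+c=b$. Hence $c=b-a$ and $n=3b-a$.

If $c$ is odd, then $c$ and $s-c$ lie in $O$ and are smaller than $n-b$. So both lie in $\{a,b\}$, and $n$ is one of $3a+b$, $2a+2b$, $a+3b$.

In particular every part lies in $\Z a+\Z b$, and so $\gcd(a,b)=1$. If $n=3b\pm a$, then $b$ is a unit. If $n=3a+b$ or $n=2a+2b$, then $a$ is a unit. This proves (3).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Let $n\geq5$, and let $\mathcal X$ be a set of classes of $G$, any two of which invariably generate $G$. The group $A_n$ is transitive on decompositions into blocks of a given size. So, for each block size, at most one member of $\mathcal X$ consists of permutations preserving such a decomposition. At most one member consists of permutations with a fixed point, and at most two consist of $n$-cycles. If $G=S_n$, then at most one member lies in $A_n$. Remove these classes, of which there are at most $d(n)+4$.

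Proposition~\ref{p:upper} applies to the type $\lambda$ of each remaining class, and the parity of its number of parts is determined by $G$ and $n$. Give the elements of $V$ the following costs.
\begin{itemize}
\item For $A_n$ with $n$ odd, units cost $1/2$ and other numbers cost $1/3$.
\item For $S_n$ with $n$ even, odd numbers cost $1/2$ and even numbers cost $0$.
\item For $A_n$ with $n$ even, units cost $1$, other odd numbers cost $1/3$, and even numbers cost $0$.
\item For $S_n$ with $n$ odd, units cost $1$ and other numbers cost $1/5$.
\end{itemize}
By the proposition, each set $\Sigma(\lambda)$ costs at least $1$. By Lemma~\ref{l:basic}(a), these sets are pairwise disjoint. Since $V$ contains $\varphi(n)/2$ units, its total cost is $\alpha n+\beta\varphi(n)+O(1)$. The bound follows.
\end{proof}

For the first corollary we use a theorem of Jones \cite{Jones}: a primitive group of degree $n$ containing a non-trivial cycle with at least three fixed points contains $A_n$.

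\begin{proof}[Proof of Corollary~\ref{c:limits}]
The ratio $\varphi(n)/n$ takes arbitrarily small values on integers of either parity, so Theorem~\ref{t:main} gives the lower limits. We have $\varphi(n)\leq n$, and $\varphi(n)\leq n/2$ for even $n$, so the theorem also bounds the upper limits by $\alpha^+$. It remains to attain $\alpha^+$ in the last three rows.

Let $g$ have type $(a,n-a)$, where $a$ is a unit and $3\leq a<n/2$. Suppose that $g$ preserves a system of blocks. If $\langle g\rangle$ has one orbit on the blocks, then their number divides both $a$ and $n-a$. If it has two orbits, then their size does. So every transitive group containing $g$ is primitive. As $g^a$ is a cycle with $a$ fixed points, the type is forcing. Its set $\Sigma$ is $\{a\}$. Hence $\kappa(G)\geq\varphi(n)/2-2$ for $S_n$ with $n$ odd and for $A_n$ with $n$ even. Taking $n$ to be a prime, or a power of $2$, deals with these two rows.

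Finally, let $n=p$ be an odd prime. If $g$ has type $(a,a,p-2a)$ with $2\leq a\leq(p-3)/2$, then $g^a$ is a non-trivial cycle with $2a$ fixed points. Transitive groups of prime degree are primitive, so the type is forcing. Its set $\Sigma$ is $\{a,\|2a\|\}$. The map $a\mapsto\|2a\|$ permutes $V$. A cycle of length $\ell$ satisfies $2^\ell\equiv\pm1\pmod p$, so $\ell\geq\log(p-1)$. Taking alternate edges along each cycle gives $p/4-O(p/\log p)$ disjoint sets $\{a,\|2a\|\}$. With Lemma~\ref{l:basic}(b) and the upper bound, this shows that
\begin{equation}\label{e:Ap}
\kappa(A_p)\sim p/4,
\end{equation}
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ratio}]
By \eqref{e:Ap}, it suffices to know that $\gamma(A_p)\sim p/3$. This estimate is not new (see \cite{BP,EM}), but it follows quickly from Section~\ref{s:lower}, so we include a proof.

An element of $A_p$ is a $p$-cycle or has at least three cycles. In the latter case it fixes a non-empty set of size at most $p/3$. Hence $\gamma(A_p)\leq p/3+1$.

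Conversely, take a normal covering by $\gamma=\gamma(A_p)$ proper subgroups. For each intransitive member, choose the size $s$ of one of its orbits. Let $U$ be the set of non-zero residues modulo $p$ different from all the chosen numbers $\pm s$. Then $U=-U$ and $|U|\geq p-1-2\gamma$.

A permutation of type $(a,b,c)$ with $a,b,c\in U$ must lie in a conjugate of a transitive member, so its type is not forcing. By Lemmas~\ref{l:typical} and~\ref{l:forcing}, there are $o(p^2)$ such types. Every solution of $u_1+u_2+u_3\equiv0\pmod p$ in $U$ arises from one of them, up to order and an overall sign. So, if $r(x)$ is the number of pairs in $U^2$ with sum $x$, then $\sum_{x\in U}r(x)=o(p^2)$.

Pollard's theorem \cite{Pol} states that, for integers $1\leq h\leq|U|$,
\[
\sum_{x\in\F_p}\min(r(x),h)\geq h\min(p,\ 2|U|-h).
\]
The left side is at most $h(p-|U|)+o(p^2)$. If $|U|\geq p/3$, we may take $h=\lfloor\eps p\rfloor$ for a small fixed $\eps>0$, and we obtain $3|U|\leq(1+\eps+o(1))p$. As $\eps$ is arbitrary, $|U|\leq p/3+o(p)$. Therefore $\gamma\geq p/3-o(p)$.
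\end{proof}

\end{document}
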